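# A short proof of the convergence of the BPHZ model for the generalised KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the BPHZ model of the generalised KPZ equation driven by space-time white noise converges in every $L^p$, with a rate. We cut all kernels off at a scale $\lambda$. When $\lambda$ is doubled, a tree changes by products of smaller trees, and this change has range of dependence $O(\lambda)$. Independence controls its fluctuations, and Taylor's formula controls its mean. The same splitting identity then gives the recentred bounds pathwise. The proof uses no Feynman diagrams, chaos expansions, cumulants, Malliavin calculus or reconstruction theorem.

## 1. Introduction

The solution theory of
$$(\partial_t-\partial_x^2)u=f(u)\xi+g(u)(\partial_xu)^2$$
by regularity structures [H, BHZ] has one probabilistic input: the renormalised models converge when the mollification of the white noise $\xi$ is removed. This is the main theorem of Bailleul and Bruned [BB], who call the BPHZ model the BHZ model.

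**Previous proofs.** There are two families.

* *Diagrams.* Chandra and Hairer [CH] first proved the theorem, for general subcritical equations, by a multiscale analysis of Feynman diagrams. The proof in [BB] is specific to this equation. It combines Stroock's formula with an extension [BN] of the Hairer–Quastel criterion [HQ], whose hypotheses are checked on the diagrams that occur.
* *Spectral gap.* Linares, Otto, Tempelmayr and Tsatsoulis [LOTT] introduced a joint induction on a model and its Malliavin derivative. Hairer and Steele [HS] and Bailleul and Hoshino [BH] carried this out for trees. These are the simplest proofs I know. They require reconstruction and Schauder theorems in spaces built for the purpose.

The flow method of Kupiainen [K] and Duch [D] solves such equations without constructing a model. Duch's stochastic estimates go through a hierarchy of cumulants. Chandra and Ferdinand [CF] applied the method to generalised KPZ, and Bruned and Minguella [BM] showed that its renormalisation agrees with BPHZ.

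**What is new.** The theorem is known, and the general results above cover more equations and noises. The contribution here is the proof, which to my knowledge is new. It rests on two observations.

1. With compactly supported kernels, the contribution of scale $\mu$ to a tree $\tau$ has size $\mu^{|\tau|}$ and range of dependence $O(\mu)$. Averaging over a scale $\lambda>\mu$ reduces its fluctuations by $(\mu/\lambda)^{3/2}$. The result is summable in $\mu$, because $|\tau|>-3/2$ for every tree except the noise.
2. The identity that isolates one scale (Lemma 1) also writes the recentred model as truncated trees acting on smooth functions. Recentring therefore needs no further probability.

All trees are treated by one induction, and no bound on the counterterms is needed. We quote only the algebraic definition of the model and the Marcinkiewicz–Zygmund inequality. Even the Kolmogorov criterion for models [H, Theorem 10.7] is not needed.

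**Borrowed ideas.** Our truncated trees are a version of the effective force coefficients of [K, D, BM]. Summing relevant terms from large scales and irrelevant terms from small scales goes back to Polchinski [P]. Using finite range of dependence scale by scale is familiar from homogenisation [AKM]. Section 5 contains the usual Schauder summation. Section 6 uses the three-point argument of [LOTT] and a convolution identity from [CZ].

## 2. The model and the theorem

### Notation

For $z=(t,x)\in\mathbb R^2$ and $k\in\mathbb N^2$, put $|z|=\max(|t|^{1/2},|x|)$, $z/\lambda=(t/\lambda^2,x/\lambda)$ and $|k|=2k_0+k_1$. Closed balls are written $B(z,\lambda)$. Let $\mathcal B_r$ be the set of smooth $\psi$ supported in $B(0,1)$ with $|\partial^k\psi|\le1$ for $|k|\le r$. Write
$$\psi_z^\lambda=\lambda^{-3}\psi\big((\cdot-z)/\lambda\big),\qquad J_z^du=\sum_{|k|<d}\frac{(\cdot-z)^k}{k!}\,\partial^ku(z).$$

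The kernel $K$ is supported in $B(0,1)$, is smooth away from $0$, and satisfies $|\partial^kK(z)|\le C_k|z|^{-1-|k|}$ for all $k$. This includes the truncated heat kernels of [BB] and [H].

Let $\xi$ be white noise on $\mathbb R\times\mathbb T$, viewed as a periodic distribution on $\mathbb R^2$. Put $\xi^\varepsilon=\rho_0^\varepsilon*\xi$, where $\rho$ is smooth, has integral $1$, and is supported in $B(0,1)$. The radius is only a normalisation, since dilating $\rho$ rescales $\varepsilon$.

### Trees

A *tree* is a finite rooted tree with *kernel edges* of types $\mathcal I,\mathcal I'$ and *noise edges* of type $\Xi$. A noise edge ends in a leaf, which is not counted in the vertex set $V(\tau)$. The edges leaving a vertex are any number of $\mathcal I$'s, together with either one $\Xi$ or at most two $\mathcal I'$'s. The one-vertex tree is $\mathbf 1$.

For the three edge types put $\beta_e=2$, $1$ and $-\frac32-\kappa$ respectively. For the first two put $K^e=K$ and $K^e=\partial_xK$. A *decorated tree* $\tau^n$ carries a monomial $X^{n_v}$ at each vertex and has degree
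$$|\tau^n|=\sum_e\beta_e+\sum_v|n_v|.$$

Fix $0<\kappa<\frac14$ and $N$ such that $j\kappa\notin\frac12\mathbb Z$ for $1\le j\le N$. We consider trees with at most $N$ noise edges, so a tree containing a noise has non-integer degree. For irrational $\kappa$, every $N$ is allowed. The negative trees listed in [BB] are covered by $N=4$ and any $\kappa<\frac1{10}$.

The only power counting we need is
$$|\tau^n|\ge-1-2\kappa>-\tfrac32\qquad\text{for every }\tau^n\ne\Xi.\tag{1}$$
Indeed, by induction all branches have degree at least $|\Xi|$. So a factor $\mathcal I(\cdot)$ or $X_i$ at the root has degree at least $\frac12-\kappa$, and a factor $\mathcal I'(\cdot)$ has degree at least $-\frac12-\kappa$. The rule at the root gives (1).

A *trunk* of $\tau$ is a subtree $\sigma$ containing the root, possibly $\mathbf 1$ or $\tau$. Let $\partial\sigma$ be the set of edges outside $\sigma$ that leave a vertex of $\sigma$. For a kernel edge $e$, let $\tau_e$ be the branch above $e$. Given functions $f_v$ and $g_e$, we write $f\cdot g$ for the tuple
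$$(f\cdot g)_v=f_v\prod_{e\in\partial\sigma\text{ leaving }v}g_e,\qquad v\in V(\sigma).$$

### The BPHZ model

Let $\ell$ be a function on decorated trees with $\ell(\mathbf 1)=1$ that vanishes on all other trees of non-negative degree. For a tuple $f=(f_v)$ of smooth functions, define the finite sum
$$L_\sigma[f]=\sum_n\ell(\sigma^n)\prod_{v\in V(\sigma)}\frac{\partial^{n_v}f_v}{n_v!}.$$
An *assignment* $A$ attaches to each edge $e$ a linear operator $A_e$ on $C^\infty(\mathbb R^2)$. Define recursively
$$T^A_\tau[f]=\sum_{\sigma\text{ trunk of }\tau}L_\sigma[f\cdot g],\qquad g_e=A_eT^A_{\tau_e}[f].\tag{2}$$
For a noise edge we use the conventions $T^A_{\tau_e}[f]=1$ and $|\tau_e|=0$. The smooth function $T_\tau^A[f]$ is multilinear in $(f_v)_{v\in V(\tau)}$.

Let $A_e$ be multiplication by $\xi^\varepsilon$ on noise edges. We define two objects by specifying $f$ and the operators on kernel edges:

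* $\boldsymbol\Pi\tau^n=T^A_\tau[f]$, with $f_v(y)=y^{n_v}$ and $A_eu=K^e*u$;
* $\Pi_z\tau^n=T^A_\tau[f]$, with $f_v=(\cdot-z)^{n_v}$ and $A_eu=(1-J_z^{d_e})(K^e*u)$, where $d_e=\beta_e+|\tau_e^n|$.

The BPHZ choice of $\ell$ is defined by
$$\mathbb E\,(\boldsymbol\Pi\tau^n)(0)=0\qquad\text{whenever }|\tau^n|<0.\tag{3}$$
This determines $\ell$ uniquely, because $(\boldsymbol\Pi\tau^n)(0)-\ell(\tau^n)$ involves $\ell$ only on trees with fewer edges.

These are the objects of [Br] and [BB, §2.1]. Indeed, by the Leibniz rule the term of $\Pi_z\tau^n$ indexed by $\sigma$ is
$$\sum_{m,k}\binom nm\frac{\ell(\sigma^{m+\pi k})}{k!}\,(\cdot-z)^{\sum_{v\in V(\sigma)}(n_v-m_v)}\prod_{e\in\partial\sigma}\partial^{k_e}g_e,$$
where $(\pi k)_v$ is the sum of the $k_e$ over the edges of $\partial\sigma$ leaving $v$. Term by term, this is their recursion $\Pi_z=\Pi_z^\times R_\ell$ with $R_\ell=(\ell\otimes\mathrm{Id})\delta_r$. The same holds for $\boldsymbol\Pi$. No derivative falls on a noise: if $\sigma\neq\mathbf 1$ and $\partial\sigma$ contains a noise edge $e$, then (1) for $\sigma\cup\{e\}$ gives $|\sigma|>0$, so $L_\sigma=0$.

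The model also comes with linear maps $\Gamma_{zw}$. We use their standard algebraic properties [H, BHZ, Br], writing $\mathsf a,\mathsf b$ for decorated trees:

* $\Pi_z\Gamma_{zw}=\Pi_w$, and $\Gamma_{zw}\mathsf a-\mathsf a$ is a combination of trees of lower degree;
* $\Gamma_{zw}$ is multiplicative, fixes $\Xi$, and sends $X_i$ to $X_i+(z-w)_i$;
* $\Gamma_{zw}\mathcal I\mathsf a-\mathcal I\Gamma_{zw}\mathsf a$ is a polynomial in $X$, and likewise for $\mathcal I'$.

Let $(\Gamma_{zw}\mathsf a)_{\mathsf b}$ denote the coefficient of $\mathsf b$. For compact $\mathfrak K$, the model seminorms are
$$\|\Pi,\Gamma\|_{\mathsf a,\mathfrak K}=\sup_{z\in\mathfrak K,\ \lambda\le1,\ \psi\in\mathcal B_2}\frac{|\langle\Pi_z\mathsf a,\psi_z^\lambda\rangle|}{\lambda^{|\mathsf a|}}+\sup_{z\ne w\in\mathfrak K,\ |\mathsf b|<|\mathsf a|}\frac{|(\Gamma_{zw}\mathsf a)_{\mathsf b}|}{|z-w|^{|\mathsf a|-|\mathsf b|}}.$$

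**Theorem.** *Let $(\Pi,\Gamma)$ and $(\Pi',\Gamma')$ be the BPHZ models built from $(\rho,\varepsilon)$ and $(\rho',\varepsilon')$, with $0<\varepsilon'\le\varepsilon\le1$. For every decorated tree $\mathsf a$, compact $\mathfrak K$, $1\le p<\infty$ and $0<\theta<\kappa$, there is $C$ independent of $\varepsilon,\varepsilon'$ such that*
$$\mathbb E\|\Pi,\Gamma\|_{\mathsf a,\mathfrak K}^p\le C,\qquad\mathbb E\|\Pi-\Pi',\Gamma-\Gamma'\|^p_{\mathsf a,\mathfrak K}\le C\varepsilon^{\theta p}.$$

The space of admissible models is complete. Hence the BPHZ models converge in every $L^p$ to an admissible model, which does not depend on $\rho$. By stationarity the theorem also gives, uniformly in $z$, the main estimate of [BB] with a rate:
$$\|\langle\Pi_z\mathsf a-\Pi'_z\mathsf a,\psi_z^\lambda\rangle\|_{L^2(\Omega)}\le C(\varepsilon\vee\varepsilon')^\theta\lambda^{|\mathsf a|}.$$

## 3. Tools

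### The splitting identity

**Lemma 1.** *For any two assignments $A$ and $\bar A$,*
$$T^A_\tau[f]=\sum_{\sigma\text{ trunk of }\tau}T^{\bar A}_\sigma[f\cdot h],\qquad h_e=(A_e-\bar A_e)T^A_{\tau_e}[f].$$

*Proof.* We use induction on the number of edges. Expand each $T^{\bar A}_\sigma$ by (2), obtaining a sum over pairs of trunks $\sigma'\subset\sigma$. Fix $\sigma'$. Choosing $\sigma$ means deciding, separately for each $e\in\partial\sigma'$, either to omit $e$ or to include it together with a trunk $\sigma_e$ of $\tau_e$. By multilinearity, the sum over $\sigma$ is $L_{\sigma'}[f\cdot g]$ with
$$g_e=h_e+\bar A_e\sum_{\sigma_e}T^{\bar A}_{\sigma_e}[f\cdot h]=h_e+\bar A_eT^A_{\tau_e}[f]=A_eT^A_{\tau_e}[f].$$
For a noise edge the inner sum is read as $1$. Summing over $\sigma'$ gives (2). ∎

### Conventions

We treat both regularisations at once. The mollified noise, $\ell$, $\Pi$ and $\Gamma$ now denote pairs, and functions may take values in the algebra $\mathbb C\times\mathbb C$ with the norm
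$$|(a,a')|=\max(|a|,|a'|)+\varepsilon^{-\kappa}|a-a'|.\tag{4}$$
A scalar $c$ is identified with $(c,c)$. This norm is submultiplicative, and one estimate in it gives both a uniform bound and a rate.

The Marcinkiewicz–Zygmund inequality [MZ], combined with Minkowski's inequality, states that independent centred random variables satisfy
$$\Big\|\sum_iZ_i\Big\|_{L^p}\le C_p\Big(\sum_i\|Z_i\|_{L^p}^2\Big)^{1/2},\qquad 2\le p<\infty.\tag{5}$$
It holds for pairs too: apply it to $a$, $a'$ and $\varepsilon^{-\kappa}(a-a')$.

From now on, *scales* $\lambda,\mu$ belong to $\{1,\frac12,\frac14,\dots\}$. We write $\lesssim$ for a bound with a deterministic constant. We write $\preceq$ for a bound with a random constant whose moments are all finite. These constants and moments are bounded uniformly in $\varepsilon,\varepsilon'$. A single constant serves for all scales, all functions $f,\psi$, and all base points in a given compact set. By Hölder's inequality, $\preceq$-bounds can be multiplied.

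For an integer $r$, set
$$|u|_{\lambda,z,r}=\max_{|k|\le r}\lambda^{|k|}\sup_{B(z,r\lambda)}|\partial^ku|,\qquad|f|_{\lambda,z,r}=\prod_v|f_v|_{\lambda,z,r}.$$
These seminorms increase with $\lambda$ and $r$, and are submultiplicative up to a constant.

Fix a smooth $\eta$, even in $x$ and supported in $B(0,1)$, whose integer translates sum to $1$. Then $\int\eta=1$, and $\sum_{w\in\Lambda_\lambda}\lambda^3\eta_w^\lambda=1$ for $\Lambda_\lambda=\lambda^2\mathbb Z\times\lambda\mathbb Z$.

### Taylor and Fourier expansions

For integers $0\le s<r$ and $|k|\le r$,
$$\begin{aligned}|(\cdot-z)^k\partial^ku(z)|_{\lambda,z,r}&\lesssim(\lambda/\mu)^{|k|}\,|u|_{\mu,z,r}&&\text{for all }\lambda,\mu,\\ |u-J_z^su|_{\lambda,z,r}&\lesssim(\lambda/\mu)^s\,|u|_{\mu,z,r}&&\text{for }\lambda\le\mu.\end{aligned}\tag{6}$$
The first bound is immediate. For the second, the derivatives of $u-J^s_zu$ of order at least $s$ are those of $u$. The others vanish at $z$, and are bounded in decreasing order by integrating along the coordinate directions.

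For $q=(q_v)$ with $q_v\in\mathbb R^2$, let $\omega_q^\lambda$ be the tuple of plane waves $y\mapsto e^{iq_v\cdot(y/\lambda)}$. Let $\langle q\rangle$ be $1$ plus the Euclidean norm of $q$. Suppose $\Phi$ is a continuous multilinear form on smooth functions that depends only on their restrictions to $B(z,R\lambda)$. For each $m$ there is $r=r(m,R)$ such that
$$|\Phi[f]|\lesssim|f|_{\lambda,z,r}\int\langle q\rangle^{-m}\,|\Phi[\omega_q^\lambda]|\,dq.\tag{7}$$
To see this, multiply each $f_v$ by a cutoff at scale $\lambda$ equal to $1$ near $B(z,R\lambda)$, and apply Fourier inversion. Integration by parts bounds the coefficient of $e^{iq_v\cdot(y/\lambda)}$ by $C\langle q_v\rangle^{-m}|f_v|_{\lambda,z,r}$.

### From moments to pathwise bounds

Let $S=(S^\lambda)$ be a family of random continuous multilinear maps from tuples of smooth functions to distributions. Assume it is *local*: for some $R$, $\langle S^\lambda[f],\psi_z^\lambda\rangle$ depends on $f$ only through its restriction to $B(z,R\lambda)$. We say that $S$ has **order $\alpha$** if, for some $r$,
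$$|\langle S^\lambda[f],\psi_z^\lambda\rangle|\preceq\lambda^\alpha|f|_{\lambda,z,r}\qquad\text{for all }f\text{ and all }\psi\in\mathcal B_r.$$
This bound is pathwise, so it applies to random $f$ as well.

**Lemma 2.** *Suppose there is $s$ such that, for every $p$, all deterministic scalar $f$ and all $\psi\in\mathcal B_s$,*
$$\|\langle S^\lambda[f],\psi_z^\lambda\rangle\|_{L^p}\lesssim\lambda^\alpha|f|_{\lambda,z,s}.\tag{8}$$
*Then $S$ has every order $\alpha'<\alpha$.*

*Proof.* For $w\in\Lambda_\lambda$, consider the form $\Phi_{\lambda,w}[f_0,f]=\langle S^\lambda[f],f_0\eta_w^\lambda\rangle$, which has one more argument. By (8), $\|\Phi_{\lambda,w}[\omega^\lambda_q]\|_{L^p}\lesssim\lambda^\alpha\langle q\rangle^c$ with $c$ independent of $p$. So for a fixed large $m$,
$$Z_{\lambda,w}=\int\langle q\rangle^{-m}|\Phi_{\lambda,w}[\omega_q^\lambda]|\,dq\qquad\text{satisfies}\qquad\|Z_{\lambda,w}\|_{L^p}\lesssim\lambda^\alpha.$$
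A compact set contains $O(\lambda^{-3})$ points of $\Lambda_\lambda$. For $w$ in such a set and $p$ large,
$$\mathbb E\sup_{\lambda,w}(\lambda^{-\alpha'}Z_{\lambda,w})^p\lesssim\sum_\lambda\lambda^{p(\alpha-\alpha')-3}<\infty.$$
Thus $Z_{\lambda,w}\preceq\lambda^{\alpha'}$. Finally,
$$\langle S^\lambda[f],\psi_z^\lambda\rangle=\sum_{w\in\Lambda_\lambda\cap B(z,2\lambda)}\Phi_{\lambda,w}[\lambda^3\psi_z^\lambda,f].$$
The sum has boundedly many terms, and we apply (7) to each. ∎

## 4. Truncated trees

Let $\chi$ be smooth, supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. Put $K^e_{\le1}=K^e$, and $K^e_{\le\lambda}=K^e\chi(\cdot/\lambda)$ for $\lambda<1$. Let $K^e_\mu=K^e_{\le\mu}-K^e_{\le\mu/2}$. The bounds on $K$ imply that, for all $k$ and $r$,
$$(\partial^kK^e_\mu)(y-\cdot)=C_{k,r}\,\mu^{\beta_e-|k|}\,\psi_y^\mu\qquad\text{for some }\psi\in\mathcal B_r.\tag{9}$$

We switch each noise on at its own mollification scale:
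$$\xi_{\le\lambda}=\big(1_{\lambda\ge\varepsilon}\,\rho_0^\varepsilon*\xi,\ \ 1_{\lambda\ge\varepsilon'}\,(\rho')_0^{\varepsilon'}*\xi\big),\qquad\xi_\mu=\xi_{\le\mu}-\xi_{\le\mu/2}.$$
For $\varphi$ supported in a ball of radius $2$ we have $\|\langle\xi,\varphi\rangle\|_{L^p}\lesssim\|\varphi\|_{L^2}$. By Lemma 2 with no arguments $f$, the noise $\xi$ has every order below $-\frac32$. A non-zero component of $\xi_\mu$ is a mollification of $\xi$ at a scale in $(\mu/2,\mu]$. Moreover, $\xi_\mu\ne0$ forces $\mu<2\varepsilon$, so the weight in (4) is at most $2\mu^{-\kappa}$. Hence
$$|\xi_\mu|_{\mu,z,r}\preceq\mu^\alpha\qquad\text{for all }r\text{ and all }\alpha<|\Xi|.\tag{10}$$

Let $T^\lambda_\tau$ be the map (2) in which $A_e$ is convolution with $K^e_{\le\lambda}$ on kernel edges and multiplication by $\xi_{\le\lambda}$ on noise edges. The following properties are immediate from (2) by induction.

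* **(a)** $T_\tau^\lambda[f](y)$ depends only on the restrictions of $f$ and $\xi$ to $B(y,R\lambda)$, where $R=R(\tau)$.
* **(b)** For deterministic $f$, the mean $\mathbb ET^\lambda_\tau[f](y)$ exists, is continuous in $f$, and equals $\mathbb ET^\lambda_\tau[f(\cdot+y)](0)$.
* **(c)** If $f_v(y)=y^{n_v}$, then $T_\tau^1[f]=\boldsymbol\Pi\tau^n$.
* **(d)** $T^\lambda_\tau$ is deterministic for $\lambda<\varepsilon'$. As $\lambda\to0$, $T_\tau^\lambda[f]\to L_\tau[f]$ in $C^\infty$, because $\|K^e_{\le\lambda}\|_{L^1}\to0$.

**Proposition 3.** *The family $T_\tau$ has every order $\alpha<|\tau|$.*

*Proof.* We use induction on the number of edges. The case $T^\lambda_{\mathbf 1}[f]=f$ is trivial.

For $\tau=\Xi$, condition (3) gives $L_\Xi=0$, so $T^\lambda_\Xi[f]=f\xi_{\le\lambda}$. Let $\varphi=f\psi_z^\lambda$, with $f$ deterministic and scalar, $|f|_{\lambda,z,2}\le1$ and $\psi\in\mathcal B_2$. Then
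$$\|\varphi\|_{L^2}\lesssim\lambda^{-3/2},\qquad\|\varphi(\cdot+y)-\varphi\|_{L^2}\lesssim\lambda^{-3/2}|y|/\lambda.$$
So both components of $\langle\xi_{\le\lambda},\varphi\rangle$ have $L^p$ norm $\lesssim\lambda^{-3/2}$. Their difference has norm $\lesssim\lambda^{-3/2}\min(1,\varepsilon/\lambda)\le\varepsilon^\kappa\lambda^{|\Xi|}$. Lemma 2 applies.

Now let $\tau\ne\mathbf 1,\Xi$. Then $|\tau|>-\frac32$ by (1). Also $|\tau|+j\ne0$ for all $j\in\mathbb N$, since $|\tau|$ is either positive or not an integer. We may therefore take $\alpha<|\tau|$ so close to $|\tau|$ that $\alpha>-\frac32$ and each $\alpha+j$ has the sign of $|\tau|+j$. By Lemma 2, it suffices to prove (8) for all such $\alpha$.

**Step 1: one scale.** For $\mu<1$ put $Y^\mu=T_\tau^{2\mu}-T_\tau^\mu$. Lemma 1 gives
$$Y^\mu[f]=\sum_{\sigma\ne\tau}T^\mu_\sigma[f\cdot h],\qquad h_e=\begin{cases}K^e_{2\mu}*T^{2\mu}_{\tau_e}[f]&\text{for a kernel edge,}\\ \xi_{2\mu}&\text{for a noise edge.}\end{cases}$$
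Every tree on the right has fewer edges than $\tau$. Use (9) and the induction hypothesis for kernel edges, and (10) for noise edges. For any $\delta>0$ and $r$, there is then $r'$ such that
$$|h_e|_{\mu,z,r}\preceq\mu^{\beta_e+|\tau_e|-\delta}\prod_{v\in V(\tau_e)}|f_v|_{\mu,z,r'}.$$
Insert this in the induction hypothesis for $\sigma$. Since $|\tau|=|\sigma|+\sum_{e\in\partial\sigma}(\beta_e+|\tau_e|)$, the family $Y$ has order $\alpha$. Let $r$ be the corresponding index.

**Step 2: fluctuations.** Let $f$ be deterministic with $|f|_{\lambda,z,r+2}\le1$, let $\psi\in\mathcal B_r$, and let $\mu<\lambda$. The partition of unity at scale $\mu$ gives
$$\langle Y^\mu[f],\psi_z^\lambda\rangle=(\mu/\lambda)^3\sum_{w\in\Lambda_\mu\cap B(z,2\lambda)}Z_w,\qquad Z_w=\big\langle Y^\mu[f],\ \psi((\cdot-z)/\lambda)\,\eta_w^\mu\big\rangle.$$
There are $O((\lambda/\mu)^3)$ terms, and $\|Z_w\|_{L^p}\lesssim\mu^\alpha$ by Step 1.

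By (a), $Z_w$ depends only on the noise in a ball of radius $O(\mu)$ around $w$. Viewed in $\mathbb R\times\mathbb T$, each of these balls meets boundedly many others. Greedy colouring splits them into boundedly many classes of disjoint balls. Within a class the $Z_w$ are independent, so (5) gives
$$\big\|\langle Y^\mu[f]-\mathbb EY^\mu[f],\psi_z^\lambda\rangle\big\|_{L^p}\lesssim(\mu/\lambda)^{3/2}\mu^\alpha.$$
Sum over $\mu<\lambda$, using (d) and $\alpha>-\frac32$:
$$\big\|\langle T_\tau^\lambda[f]-\mathbb ET_\tau^\lambda[f],\psi_z^\lambda\rangle\big\|_{L^p}\lesssim\lambda^\alpha.\tag{11}$$

**Step 3: the mean.** Put $M^\mu[f]=\mathbb EY^\mu[f](0)$ and $\bar q=\sum_vq_v$. By (b),
$$\mathbb EY^\mu[\omega^\mu_q](y)=e^{i\bar q\cdot(y/\mu)}M^\mu[\omega^\mu_q].$$
Testing against $e^{-i\bar q\cdot(y/\mu)}\eta_0^\mu(y)$ and using Step 1 gives $|M^\mu[\omega_q^\mu]|\lesssim\mu^\alpha\langle q\rangle^c$ for some $c$. By (7), for a larger $r\ge3$,
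$$|M^\mu[f]|\lesssim\mu^\alpha|f|_{\mu,0,r}.\tag{12}$$

We claim that
$$|\mathbb ET_\tau^\lambda[f](0)|\lesssim\lambda^\alpha|f|_{\lambda,0,r}.\tag{13}$$
Assume $|f_v|_{\lambda,0,r}\le1$ for all $v$. Write
$$f_v=f_v(0)+x\,\partial_xf_v(0)+(f_v-J_0^2f_v),$$
and give the three terms weights $0,1,2$. By multilinearity we may replace each $f_v$ by one of these terms. Let $j$ be the total weight. By (6) and (12),
$$|M^\mu[f]|\lesssim\mu^\alpha(\mu/\lambda)^j.$$
This holds for $\mu\le\lambda$, and it holds for all $\mu$ if no term of weight $2$ occurs. There are two cases.

*Suppose $|\tau|+j>0$.* A product $\prod_v\partial^{n_v}f_v(0)$ vanishes unless $\sum_v|n_v|\ge j$, and in that case $\ell(\tau^n)=0$. So $L_\tau[f](0)=0$. By (d),
$$|\mathbb ET_\tau^\lambda[f](0)|=\Big|\sum_{\mu<\lambda}M^\mu[f]\Big|\lesssim\lambda^{-j}\sum_{\mu<\lambda}\mu^{\alpha+j}\lesssim\lambda^\alpha.$$

*Suppose $|\tau|+j<0$.* Then $j\le1$, so each $f_v$ is a multiple of a monomial $y^{n_v}$, and $|\tau^n|<0$. By (c) and the BPHZ condition (3), $\mathbb ET^1_\tau[f](0)=0$. Hence
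$$|\mathbb ET_\tau^\lambda[f](0)|=\Big|\sum_{\lambda\le\mu<1}M^\mu[f]\Big|\lesssim\lambda^{-j}\sum_{\mu\ge\lambda}\mu^{\alpha+j}\lesssim\lambda^\alpha.$$

This proves (13). By (b), it follows that $|\mathbb ET_\tau^\lambda[f]|\lesssim\lambda^\alpha|f|_{\lambda,z,r+1}$ on $B(z,\lambda)$. Together with (11), this gives (8). ∎

The rest of the proof is pathwise.

## 5. Recentring

**Proposition 4.** *For every $\tau^n$ and $\alpha<|\tau^n|$ there is $r$ such that, for each fixed $R\in\mathbb N$,*
$$|\langle\Pi_z\tau^n,\psi_w^\lambda\rangle|\preceq\lambda^\alpha\qquad\text{for }\psi\in\mathcal B_r,\ |w-z|\le R\lambda.$$

*Proof.* We use induction on the number of edges. Apply Lemma 1 with $A$ the assignment defining $\Pi_z$ and $\bar A$ the one defining $T^\lambda$:
$$\Pi_z\tau^n=\sum_\sigma T^\lambda_\sigma[f\cdot h],\qquad f_v=(\cdot-z)^{n_v}.$$
We have $|f_v|_{\lambda,z,r}\lesssim\lambda^{|n_v|}$ and $|\cdot|_{\lambda,w,r}\le|\cdot|_{\lambda,z,r+R}$. With $d_e=|\Xi|$ for noise edges, we also have
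$$|\tau^n|=|\sigma|+\sum_{v\in V(\sigma)}|n_v|+\sum_{e\in\partial\sigma}d_e.$$
By Proposition 3, it therefore suffices to show that
$$|h_e|_{\lambda,z,r}\preceq\lambda^\gamma\tag{14}$$
for all large $r$ and all $\gamma<d_e$ close to $d_e$.

For a noise edge, $h_e=\sum_{\mu>\lambda}\xi_\mu$. Since $\gamma<0$, (14) follows from (10).

For a kernel edge, put $u_\mu=K_\mu^e*\Pi_z\tau^n_e$. By (9) and the induction hypothesis, $|u_\mu|_{\mu,z,r}\preceq\mu^\gamma$ for every $r$. Let $s$ be the smallest integer with $s\ge\max(d_e,0)$. Then $J_z^{d_e}=J_z^s$ and $\gamma<s$. Taking $\gamma$ close to $d_e$ ensures that $|k|<\gamma$ whenever $|k|<s$. Since $\Pi_z\tau_e^n$ is smooth, $\sum_\mu u_\mu$ converges in $C^\infty$, and
$$h_e=\sum_{\mu>\lambda}(u_\mu-J_z^su_\mu)-\sum_{\mu\le\lambda}J^s_zu_\mu.$$
By (6),
$$|h_e|_{\lambda,z,r}\preceq\sum_{\mu>\lambda}\mu^\gamma(\lambda/\mu)^s+\sum_{|k|<s}\sum_{\mu\le\lambda}\mu^\gamma(\lambda/\mu)^{|k|}\lesssim\lambda^\gamma.$$
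This proves (14). ∎

## 6. Proof of the theorem

**The exact exponent.** It suffices to treat $\theta<\kappa$ close to $\kappa$. The model depends on $\kappa$ only through comparisons of degrees with integers. Replacing $\kappa$ by such a $\theta$ therefore leaves the model unchanged, while strictly increasing the degree of every tree that contains a noise.

Apply Proposition 4 with $\theta$ in place of $\kappa$. From now on the weight in (4) is $\varepsilon^{-\theta}$, and degrees are the original ones. For each fixed smooth $\psi$ supported in $B(0,1)$, we obtain
$$|\langle\Pi_z\mathsf a,\psi_w^\lambda\rangle|\preceq\lambda^{|\mathsf a|},\qquad|w-z|\le R\lambda.\tag{15}$$
This also holds for noise-free trees. Indeed, $\Pi_zX^k=(\cdot-z)^k$, and $\Pi_z$ vanishes on the other noise-free trees: only $\sigma=\mathbf 1$ contributes to (2), and $A_e$ annihilates polynomials of degree below $d_e$.

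**The bound on $\Gamma$.** For $z\ne w$ in a compact set, let $\lambda$ be the largest scale with $\lambda\le|z-w|$. Then $|z-w|\lesssim\lambda$. We prove by induction on $\mathsf a$ that
$$|(\Gamma_{zw}\mathsf a)_{\mathsf b}|\preceq\lambda^{|\mathsf a|-|\mathsf b|}.\tag{16}$$
This is clear for $\mathbf 1$, $\Xi$ and $X_i$, and it passes to products. For a planted tree, write $\Gamma_{zw}\mathcal I\mathsf a=\mathcal I\Gamma_{zw}\mathsf a+\sum_kc_kX^k$. Applying $\Pi_z$ gives
$$\sum_kc_k(\cdot-z)^k=\Pi_w\mathcal I\mathsf a-\Pi_z\mathcal I\Gamma_{zw}\mathsf a.$$
Fix $k$, and choose $\psi$ with $\int y^j\psi(y)\,dy=\delta_{jk}$ for the finitely many indices $j$ that can occur. Test against $\psi_z^\lambda$. By (15) and the induction hypothesis, $|c_k|\lambda^{|k|}\preceq\lambda^{|\mathcal I\mathsf a|}$. The same argument applies to $\mathcal I'$, which proves (16).

**Test functions in $\mathcal B_2$.** Let $\varphi=\psi_z^\lambda$ with $\psi\in\mathcal B_2$. Rounding $\lambda$ up to a dyadic scale costs only a constant, so we assume it is dyadic. Write $\eta^\mu=\eta_0^\mu$. Telescoping $\varphi*\eta^\mu*\eta^\mu$ gives
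$$\varphi=(\varphi*\eta^\lambda)*\eta^\lambda+\sum_{\mu\le\lambda}\varphi_\mu*(\eta^{\mu/2}+\eta^\mu),\qquad\varphi_\mu=\varphi*(\eta^{\mu/2}-\eta^\mu).$$
The functions $\varphi*\eta^\lambda$ and $\varphi_\mu$ are supported in $B(z,2\lambda)$, and $\|\varphi*\eta^\lambda\|_{L^1}\lesssim1$. Since $\eta^{\mu/2}-\eta^\mu$ annihilates $1$ and $x$, Taylor's formula gives $\|\varphi_\mu\|_{L^1}\lesssim(\mu/\lambda)^2$.

For $w\in B(z,2\lambda)$ and $\mu\le\lambda$, (15) and (16) give
$$|\langle\Pi_z\mathsf a,\eta_w^\mu\rangle|=|\langle\Pi_w\Gamma_{wz}\mathsf a,\eta_w^\mu\rangle|\preceq\sum_{|\mathsf b|\le|\mathsf a|}\lambda^{|\mathsf a|-|\mathsf b|}\mu^{|\mathsf b|}\lesssim\lambda^{|\mathsf a|}(\mu/\lambda)^{|\Xi|}.$$
As $|\Xi|>-2$, we conclude that, uniformly in $\psi\in\mathcal B_2$,
$$|\langle\Pi_z\mathsf a,\psi_z^\lambda\rangle|\preceq\lambda^{|\mathsf a|}\sum_{\mu\le\lambda}(\mu/\lambda)^{2+|\Xi|}\lesssim\lambda^{|\mathsf a|}.\tag{17}$$

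The bounds (16) and (17) hold in the norm (4) with weight $\varepsilon^{-\theta}$. Their random constants have all moments bounded uniformly in $\varepsilon,\varepsilon'$. The two terms of that norm give the two estimates of the theorem. ∎
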